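\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\GCov}{G\text{-}\mathrm{Cov}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\title{Wild cyclic quotient singularities via elements of trace one}
\author{Claude}
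\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give short proofs of three theorems of Tanno and Yasuda on cyclic groups of prime power
  order: the formula for the \(\bm{v}\)-function, the convergence criterion for the associated
  motivic integral, and the classification of terminal, canonical and log canonical quotients
  of indecomposable representations. The proofs start from one elementary lemma on elements of
  trace one. For the classification, we use neither motivic integration nor the
  \(\bm{v}\)-function, and the argument extends from order \(p^{2}\) to every order \(p^{n}\)
  with \(n \geq 2\).
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns linear actions of \(G = \Z/p^{n}\Z\) over an algebraically closed field
\(k\) of characteristic \(p > 0\). Let \(V\) be a \(G\)-representation of dimension \(d\) and
put \(X = V/G\). When the action is faithful and has no pseudo-reflection, Yasuda's wild McKay
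correspondence~\cite{Y-motivic} expresses the stringy motive of \(X\) as the integral
\(\int_{\GCov(D)} \LL^{d - \bm{v}}\) over the space of \(G\)-covers of \(D = \Spec k[[t]]\).
For \(n = 1\), Yasuda computed this integral and deduced the discrepancies of
\(X\)~\cite{Y-cyclic,Y-discrep}. Tanno and Yasuda~\cite{TY} found the \(\bm{v}\)-function for
all \(n\) and worked out the consequences for \(n = 2\), and Tanno~\cite{Tanno} continued this
for larger \(n\). Our aim is to prove the three main theorems of~\cite{TY} more simply.

A \(G\)-cover \(E\) is given by a Witt vector \((f_{0}, \dotsc, f_{n-1})\) whose entries are
linear combinations of the \(t^{-j}\) with \(j > 0\) and \(p \nmid j\). Let \(j_{i}\) be the
pole order of \(f_{i}\), with \(j_{i} = 0\) if \(f_{i} = 0\). Starting from
\(u_{-1} = l_{-1} = 0\), we put
\begin{equation}\label{eq:jumps}
  u_{i} = \max\{p u_{i-1}, j_{i}\} = \max_{m \leq i} p^{i-m} j_{m}, \qquad
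  l_{i} = l_{i-1} + p^{i}(u_{i} - u_{i-1}).
\end{equation}
(This corrects a misprint in the indices of \(u_{i}\) in the introduction of~\cite{TY}.) For
\(0 \leq a < p^{n}\), we denote by \(a_{0}, \dotsc, a_{n-1}\) the digits of
\(a = \sum_{i} a_{i} p^{i}\) in base \(p\).

\begin{theorem}[{\cite[Theorem~1.2]{TY}}]\label{thm:v}
  If \(V\) is indecomposable, then for every \(G\)-cover \(E\),
  \[
    \bm{v}(E) = \sum_{a=0}^{d-1}
    \ceil{\frac{a_{0} p^{n-1} l_{0} + a_{1} p^{n-2} l_{1} + \dotsb + a_{n-1} l_{n-1}}{p^{n}}}.
  \]
\end{theorem}

We set \(S_{i} = \sum_{a=0}^{d-1} a_{i}\) for indecomposable \(V\) and extend \(S_{i}\)
additively to all representations. For \(n = 2\), the invariants of~\cite{TY} are
\[
  B_{V} = S_{1}, \qquad C_{V}^{>} = p S_{0} + (p^{2} - p + 1) S_{1}.
\]

\begin{theorem}[{\cite[Theorem~1.3]{TY}}]\label{thm:conv}
  Let \(n = 2\) and let \(V\) be arbitrary. Then \(\int_{\GCov(D)} \LL^{d - \bm{v}}\) is
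  convergent exactly when \(B_{V} \geq p\) and \(C_{V}^{>} \geq p^{3} - p + 1\).
\end{theorem}

\begin{theorem}[{for \(n = 2\), \cite[Theorem~1.5]{TY}}]\label{thm:sing}
  Let \(n \geq 2\) and \(q = p^{n-1}\). If \(V\) is indecomposable and
  \(q + 1 < d \leq p^{n}\), then
  \[
    X \text{ is }
    \begin{cases}
      \text{terminal} \\ \text{canonical} \\ \text{log canonical}
    \end{cases}
    \text{ if and only if } \quad
    \begin{cases}
      d \geq q + p + 1, \\ d \geq q + p, \\ d \geq q + p - 1.
    \end{cases}
  \]
\end{theorem}

For \(n \geq 3\), Tanno~\cite{Tanno} proved the log canonical criterion, and also the canonical
one, with necessity under the assumption of a log resolution. The terminal case is not treated
there.

The largest saving is in Theorem~\ref{thm:sing}. Its proof in~\cite{TY} needs the wild McKay
correspondence, Theorems~\ref{thm:v} and~\ref{thm:conv}, the results for \(n = 1\), estimates
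on three families of strata, and a computer calculation for \(p = 3\). The proof
in~\cite{Tanno} also goes through the correspondence, and refers to~\cite{TY} for \(n = 2\). We
use none of these. The Hurwitz formula bounds the log discrepancy of any divisor from below in
terms of an element of trace one. Summing digits then gives sufficiency, and a single blowup
gives necessity.

The same elements of trace one prove Theorem~\ref{thm:v} by a short induction on \(n\), with no
Artin--Schreier generators or explicit integral basis. For Theorem~\ref{thm:conv}, we follow
Tanno in grouping covers by their upper ramification jumps. We then take the differences
\(u_{i} - p u_{i-1}\) as variables. They vary independently and account for disconnected covers
too, so no case distinction remains. Apart from basic valuation theory, the results we quote are
the Artin--Schreier--Witt theory, the classical formula for ramification jumps (both are quoted
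in~\cite{TY} as well), and the Hurwitz formula.

Several ingredients have precedents. Our element of trace one comes from Euler's
formula~\cite[III, \S6]{Serre}, which Elder~\cite{Elder} applied to normal bases. For the
relation between differents and ramification numbers over imperfect residue fields, see de
Smit~\cite{deSmit}. Comparing discrepancies by the Hurwitz formula is standard in characteristic
zero~\cite[Proposition~5.20]{KM}. The reduction of \(\bm{v}\) to a triangular determinant is
taken from~\cite{Y-cyclic,TY}, and the blowup chart in Proposition~\ref{prop:blowup} is the one
that Fan and Li~\cite{FL} use for groups of order \(p\).

The paper is organized as follows. Section~\ref{sec:ram} contains the lemma on traces and the
facts we need on \(G\)-covers. In Section~\ref{sec:v}, we prove Theorems~\ref{thm:v}
and~\ref{thm:conv}. In Section~\ref{sec:discrep}, we bound discrepancies, and in
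Section~\ref{sec:class} we deduce Theorem~\ref{thm:sing}. The last two sections use nothing from
the earlier ones except Lemma~\ref{lem:trace}.

\subsection*{Notation and convention}
We put \(K = k((t))\), \(q = p^{n-1}\) and \(\N' = \{j > 0 \mid p \nmid j\}\). We fix a
generator \(\sigma\) of \(G\) and write \(\delta = \sigma - 1\) and \(\tau = \sigma^{q}\). In
characteristic \(p\), we have \(\delta^{p^{i}} = \sigma^{p^{i}} - 1\) and
\((\tau - 1)^{p-1} = 1 + \tau + \dotsb + \tau^{p-1}\). An indecomposable representation is a
Jordan block of size \(d \leq p^{n}\). On it, we choose coordinates \(x_{0}, \dotsc, x_{d-1}\)
with \(x_{a} = \delta^{a} x_{0}\); for \(a \geq d\), we have \(x_{a} := \delta^{a} x_{0} = 0\).
For a finite group \(I\), we write \(\Tr_{I} = \sum_{g \in I} g\).

\section{Ramification and \texorpdfstring{\(G\)}{G}-covers}\label{sec:ram}

\subsection{Elements of trace one}
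Let \(L \supset k\) be a field with a discrete valuation \(\nu\) that is trivial on \(k\). We do
not assume that \(\nu\) is normalized or that its residue field is perfect. Let \(I\) be a
finite \(p\)-group of \(k\)-automorphisms of \(L\) that preserve \(\nu\) and act trivially on
the residue field. For \(1 \neq g \in I\), we put
\(r(g) = \min_{y \in L^{\times}} \nu(gy/y - 1)\), so that
\begin{equation}\label{eq:gain}
  \nu((g - 1) y) \geq \nu(y) + r(g) \qquad (y \in L).
\end{equation}

\begin{lemma}\label{lem:trace}
  The following hold.
  \begin{enumerate}
  \item The number \(r(g)\) is positive and depends only on the subgroup \(\langle g \rangle\).
    If \(g^{p} \neq 1\), then \(r(g^{p}) \geq p\, r(g)\).
  \item Some uniformizer \(z\) satisfies \(\nu(gz/z - 1) = r(g)\) for all \(g \neq 1\).
  \item There is \(\theta \in L\) with \(\Tr_{I} \theta = 1\) and
    \(\nu(\theta) = - \sum_{g \neq 1} r(g)\).
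  \end{enumerate}
\end{lemma}

\begin{proof}
  (1). For fixed \(y\), the residue of \(gy/y\) defines a homomorphism from the \(p\)-group
  \(I\) to the multiplicative group of a field of characteristic \(p\). It is trivial, so
  \(r(g) > 0\). The other claims follow from~\eqref{eq:gain}, because \(g^{j} - 1\) is a
  multiple of \(g - 1\) in the group ring and \(g^{p} - 1 = (g - 1)^{p}\).

  (2). The elements \(y\) with \(\nu(gy/y - 1) > r(g)\) form a proper subgroup of
  \(L^{\times}\). Since uniformizers generate \(L^{\times}\), this subgroup misses one of them.
  Let \(\fm\) be the maximal ideal and \(\epsilon\) the value of a uniformizer. Then
  \(\{y \in \fm \mid \nu(gy - y) > \epsilon + r(g)\}\) is a proper \(k\)-subspace of \(\fm\).
  As \(k\) is infinite, we can take \(z \in \fm\) outside \(\fm^{2}\) and outside these finitely
  many subspaces.

  (3). The element \(\theta = \prod_{g \neq 1} (1 - gz/z)^{-1}\) has the required valuation, and
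  \[
    \Tr_{I} \theta = \sum_{g \in I} \frac{(gz)^{\# I - 1}}{\prod_{g' \neq g} (gz - g'z)} = 1.
  \]
  The last equality compares leading coefficients in the Lagrange interpolation of
  \(T^{\# I - 1}\) at the distinct points \(gz\).
\end{proof}

\subsection{Witt vectors and ramification jumps}
A \(G\)-cover of \(D\) is the normalization \(E = \Spec \cO_{E}\) of \(D\) in a \(G\)-torsor
over \(\Spec K\). By the Artin--Schreier--Witt theory, such covers are classified by
\(W_{n}(K)/\wp W_{n}(K)\), where \(\wp = \mathrm{Frob} - 1\). Let \(\RP\) be the \(k\)-span of
the \(t^{-j}\) with \(j \in \N'\). We have \(K = \RP \oplus \wp K\) and an exact sequence
\[
  0 \to W_{n-1}(K)/\wp W_{n-1}(K) \to W_{n}(K)/\wp W_{n}(K) \to K/\wp K \to 0.
\]
Since \((f_{0}, f_{1}, \dotsc) = (f_{0}, 0, \dotsc) + (0, f_{1}, \dotsc)\), induction shows that
each cover has a unique representative \((f_{0}, \dotsc, f_{n-1}) \in \RP^{n}\). If \(f_{m}\) is
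its first nonzero entry, then each connected component has stabilizer
\(\langle \sigma^{p^{m}} \rangle\) and is represented by \((f_{m}, \dotsc, f_{n-1})\).

The next statement is classical. It follows from~\cite{Brylinski} and~\cite[IV]{Serre}, and a
direct proof is in~\cite[Lemma~2.2 and Theorem~2.3]{EK}.

\begin{proposition}\label{prop:jumps}
  If \(f_{0} \neq 0\), then the cover corresponds to a totally ramified \(G\)-extension \(L/K\)
  whose upper and lower ramification jumps are the numbers \(u_{i}\) and \(l_{i}\)
  of~\eqref{eq:jumps}. The lower jumps of \(L^{\tau}/K\) are \(l_{0}, \dotsc, l_{n-2}\), and the
  jump of \(L/L^{\tau}\) is \(l_{n-1}\).
\end{proposition}

\section{\texorpdfstring{\(\bm{v}\)}{v}-functions and their integrals}\label{sec:v}
The \emph{tuning module} \(\Xi_{E}\) consists of the \(G\)-equivariant \(k\)-linear maps from
the space of linear forms on \(V\) to \(\cO_{E}\). It is free of rank \(d\) over \(k[[t]]\).
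Evaluating a basis of it on the coordinates of \(V\) gives a square matrix. If \(\Delta\) is its
determinant, then by definition \(\bm{v}(E) = \length(\cO_{E}/\Delta \cO_{E}) / \# G\). Since
\(\det \sigma = 1\), the element \(\Delta\) lies in \(k[[t]]\), and so
\[
  \bm{v}(E) = \ord \Delta.
\]
Thus \(\bm{v}\) is additive in \(V\). Replacing \(E\) by a connected component and \(G\) by its
stabilizer changes neither \(\Xi_{E}\) nor \(\Delta\), and hence preserves \(\bm{v}\).

\subsection{The formula}
For \(0 \leq a < p^{n}\), we put \(w(a) = \sum_{i} a_{i} l_{i} / p^{i+1}\). We extend \(\ord\)
to finite extensions of \(K\), keeping \(\ord t = 1\).

\begin{proposition}\label{prop:solve}
  Let \(L/K\) be a \(G\)-extension of fields and let \(0 \leq a < p^{n}\). Then
  \[
    \max \{\ord y \mid y \in L,\ \delta^{a} y = 1\} = - w(a).
  \]
\end{proposition}

\begin{proof}
  We use induction on \(n\), the case \(n = 0\) being trivial. Write \(a = a' + bq\) with
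  \(0 \leq a' < q\). We apply Lemma~\ref{lem:trace} to \(I = \langle \tau \rangle\) and
  \(\nu = \ord\). By its part~(2) and Proposition~\ref{prop:jumps}, the number \(r = r(\tau)\)
  equals \(l_{n-1}/p^{n}\). Hence \(w(a) = w(a') + br\).

  Suppose that \(\delta^{a} y = 1\) and put \(y' = (\tau - 1)^{b} y\). Then
  \(\delta^{a'} y' = 1\), so \((\tau - 1) y' = \delta^{q - a'}(1) = 0\) and \(y' \in L^{\tau}\).
  From~\eqref{eq:gain} and the induction hypothesis for \(L^{\tau}/K\), we get
  \[
    \ord y + br \leq \ord y' \leq - w(a').
  \]

  Conversely, choose \(y' \in L^{\tau}\) with \(\delta^{a'} y' = 1\) and \(\ord y' = -w(a')\).
  Lemma~\ref{lem:trace} gives \(\theta\) with \((\tau - 1)^{p-1} \theta = 1\) and
  \(\ord \theta = -(p-1) r\). Then \(y = y' \cdot (\tau - 1)^{p-1-b} \theta\) satisfies
  \(\delta^{a} y = 1\), and \(\ord y \geq - w(a') - br\) by~\eqref{eq:gain}.
\end{proof}

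\begin{proof}[Proof of Theorem~\ref{thm:v}]
  We have to show that \(\bm{v}(E) = \sum_{a<d} \ceil{w(a)}\). Assume first that \(E\) is
  connected, and let \(N_{a}\) be the kernel of \(\delta^{a}\) on \(\cO_{E}\). The image of
  \(\delta^{a} \colon N_{a+1} \to N_{1} = k[[t]]\) contains \(t^{c}\) if and only if
  \(\delta^{a} y = 1\) has a solution with \(\ord y \geq -c\). Proposition~\ref{prop:solve}
  therefore gives an exact sequence
  \[
    0 \to N_{a} \to N_{a+1} \xrightarrow{\ \delta^{a}\ } t^{\ceil{w(a)}} k[[t]] \to 0.
  \]
  So \(N_{d}\) has a basis \(y_{0}, \dotsc, y_{d-1}\) with
  \(\delta^{a} y_{a} = t^{\ceil{w(a)}}\). Evaluation at \(x_{0}\) identifies \(\Xi_{E}\) with
  \(N_{d}\), and \(\Delta\) is the determinant of the triangular matrix
  \((\delta^{b} y_{a})_{a,b}\). This proves the formula.

  In general, let \(\langle \sigma^{p^{m}} \rangle\) be the stabilizer of a component. Then
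  \(l_{i} = 0\) for \(i < m\), and by~\eqref{eq:jumps} the lower jumps of the component are
  \(l_{m}/p^{m}, \dotsc, l_{n-1}/p^{m}\). Hence \(w(a) = w'(\floor{a/p^{m}})\), where \(w'\) is
  the function attached to the component. Since \((\sigma^{p^{m}} - 1) x_{a} = x_{a + p^{m}}\),
  the restriction of \(V\) to the stabilizer splits into Jordan blocks according to
  \(a \bmod p^{m}\), and \(x_{a}\) has position \(\floor{a/p^{m}}\) in its block. Summing the
  connected case over these blocks finishes the proof.
\end{proof}

\subsection{Convergence}
The covers with given pole orders \(\bm{j} = (j_{i})_{i}\) form a variety \(\GCov(D; \bm{j})\),
whose coordinates are the coefficients of the \(f_{i}\). By Theorem~\ref{thm:v}, \(\bm{v}\) is
constant on it. The integral is the series
\[
  \int_{\GCov(D)} \LL^{d - \bm{v}} = \sum_{\bm{j}} [\GCov(D; \bm{j})]\, \LL^{d - \bm{v}(\bm{j})}
\]
in the completed Grothendieck ring of varieties. It converges if and only if the dimensions of
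its terms tend to \(-\infty\). This condition is unaffected if we merge strata with the same
value of \(\bm{v}\), finitely many at a time.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
  Put \(h_{i} = u_{i} - p u_{i-1}\), which lies in \(\N' \cup \{0\}\). Any pair
  \(\bm{h} = (h_{0}, h_{1})\) in \((\N' \cup \{0\})^{2}\) determines
  \[
    u_{0} = l_{0} = h_{0}, \qquad u_{1} = p h_{0} + h_{1}, \qquad
    l_{1} = (p^{2} - p + 1) h_{0} + p h_{1}.
  \]
  The set \(Y_{\bm{h}}\) of covers with these invariants is defined by \(j_{i} \leq u_{i}\),
  with equality required when \(h_{i} > 0\). It is a nonempty open subset of an affine space of
  dimension \(\sum_{i} (u_{i} - \floor{u_{i}/p})\), and \(\bm{v}\) is constant on it. Dropping
  floors and ceilings causes a bounded error, so Theorem~\ref{thm:v} gives
  \begin{align*}
    \dim Y_{\bm{h}} - \bm{v}(Y_{\bm{h}})
    &= \frac{p-1}{p} (u_{0} + u_{1}) - \frac{S_{0} l_{0}}{p} - \frac{S_{1} l_{1}}{p^{2}} + O(1) \\
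    &= \frac{p^{3} - p - C_{V}^{>}}{p^{2}}\, h_{0} + \frac{p - 1 - B_{V}}{p}\, h_{1} + O(1).
  \end{align*}
  This tends to \(-\infty\) on \((\N' \cup \{0\})^{2}\) if and only if both coefficients are
  negative.
\end{proof}

\section{Discrepancies of the quotient}\label{sec:discrep}
From now on, \(V\) is as in Theorem~\ref{thm:sing} and \(L = k(V)\). The group \(G\) acts freely
outside the fixed locus of \(\tau\), which is
\[
  Z = \{x_{q} = \dotsb = x_{d-1} = 0\}
\]
and has codimension \(d - q \geq 2\). Hence the invariant form
\(\omega = dx_{0} \wedge \dotsb \wedge dx_{d-1}\) generates the canonical sheaf of \(X\). For a
prime divisor \(F\) on a normal modification of \(X\), the log discrepancy is therefore the
integer
\[
  A(F) = 1 + \ord_{F} \omega.
\]
The variety \(X\) is terminal (resp.\ canonical, log canonical) if \(A(F) > 1\) (resp.\
\(A(F) > 0\), \(A(F) \geq 0\)) for every exceptional \(F\). An exceptional divisor over a smooth
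variety has log discrepancy at least \(2\). So it makes no difference if, as in~\cite{TY}, one
considers only centers in the singular locus.

Given \(F\), we extend \(\ord_{F}\) to a valuation \(\nu\) of \(L\), without rescaling. It is
nonnegative on \(k[V]\). Let \(I \subset G\) be its inertia group. The valuation ring of \(\nu\)
in \(L^{I}\) is unramified over that of \(F\), with separable residue extension. Thus \(\nu\) is
normalized on \(L^{I}\), and we may compute \(\ord_{F} \omega\) in \(L^{I}\).

\subsection{A lower bound}

\begin{proposition}\label{prop:bound}
  If \(\theta \in L\) satisfies \(\Tr_{I} \theta = 1\), then
  \[
    A(F) \geq \nu(\theta) + \sum_{a=0}^{d-1} \nu(x_{a}).
  \]
\end{proposition}

\begin{proof}
  Let \(\cO \subset \cO'\) be the valuation rings of \(\nu\) in \(L^{I} \subset L\). This is a
  finite, generically separable extension of local rings of prime divisors on normal varieties.
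  The Hurwitz formula says that the Jacobian determinant of such an extension generates its
  Dedekind different, whatever the residue extension is (see~\cite[\S10]{Kunz}
  or~\cite{Stacks}). So if \(e\) is the ramification index, \(\fd\) the exponent of the
  different and \(\ord' \omega\) the order of \(\omega\) at \(\cO'\), then
  \[
    \ord' \omega = e \ord_{F} \omega + \fd.
  \]

  Let \(z\) be a uniformizer of \(\cO'\). Each \(dx_{a}/x_{a}\) is the sum of a regular form and
  an integer multiple of \(dz/z\). Their wedge product \(\omega/(x_{0} \dotsm x_{d-1})\) thus
  has at most a simple pole, that is,
  \[
    \ord' \omega + 1 \geq e \sum_{a} \nu(x_{a}).
  \]
  Let \(\pi\) be a uniformizer of \(\cO\). Since \(\Tr_{I}(\theta/\pi) = 1/\pi \notin \cO\), the
  element \(\theta/\pi\) is not in the inverse different, that is,
  \[
    e \nu(\theta) - e \leq - \fd - 1.
  \]
  Together these give
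  \(e A(F) = \ord' \omega - \fd + e \geq e \sum_{a} \nu(x_{a}) + e \nu(\theta)\).
\end{proof}

Suppose that \(I \neq 1\). We put \(r_{i} = r(\sigma^{p^{i}})\) if \(\sigma^{p^{i}} \in I\) and
\(r_{i} = 0\) otherwise. By Lemma~\ref{lem:trace}, \(r_{n-1} > 0\) and \(r_{i+1} \geq p r_{i}\).
We also put
\[
  \rho(a) = \sum_{i=0}^{n-1} a_{i} r_{i}, \qquad R = (p-1) \sum_{i=0}^{n-1} p^{n-1-i} r_{i}.
\]

\begin{corollary}\label{cor:bound}
  We have \(\nu(x_{a}) \geq \rho(a)\) for \(0 \leq a < d\), and
  \(A(F) \geq \sum_{a<d} \nu(x_{a}) - R\).
\end{corollary}

\begin{proof}
  In \(x_{a} = \prod_{i} (\sigma^{p^{i}} - 1)^{a_{i}} x_{0}\), we first apply the factors with
  \(\sigma^{p^{i}} \notin I\). The result is a polynomial, so its valuation is nonnegative. By
  \eqref{eq:gain}, the remaining factors raise the valuation by at least \(\rho(a)\). Next,
  \(\langle \sigma^{p^{i}} \rangle\) has \((p-1) p^{n-1-i}\) generators, so
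  \(R = \sum_{1 \neq g \in I} r(g)\). The second inequality is thus
  Proposition~\ref{prop:bound} for the element \(\theta\) of Lemma~\ref{lem:trace}.
\end{proof}

\subsection{An explicit divisor}

\begin{proposition}\label{prop:blowup}
  If \(d \leq 2q\), then some exceptional divisor \(F\) over \(X\) has
  \(A(F) = d - q - p + 1\).
\end{proposition}

\begin{proof}
  Let \(\tilde{V}\) be the blowup of \(V\) along \(Z\), and let \(F \subset \tilde{V}/G\) be the
  image of the exceptional divisor. On the chart \(U \subset \tilde{V}\) where that divisor is
  \(\{x_{q} = 0\}\), we have the coordinates
  \[
    x_{0}, \qquad x_{a} - x_{0} x_{a+q}/x_{q} \quad (0 < a < q), \qquad
    x_{q}, \qquad x_{a}/x_{q} \quad (q < a < d).
  \]
  The element \(\tau\) sends \(x_{0}\) to \(x_{0} + x_{q}\) and, as \(d \leq 2q\), fixes the
  other coordinates. It therefore acts trivially on the exceptional divisor, whereas
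  \(\sigma^{q/p} \colon x_{0} \mapsto x_{0} + x_{q/p}\) does not. Hence
  \(I = \langle \tau \rangle\).

  The quotient \(U/I\) is an affine space, with coordinates obtained by replacing \(x_{0}\) with
  \(x_{0}^{p} - x_{q}^{p-1} x_{0}\). The coordinate volume forms satisfy
  \(\omega = \pm x_{q}^{d-q-1} \omega_{U}\) and \(\omega_{U/I} = - x_{q}^{p-1} \omega_{U}\). It
  follows that \(\ord_{F} \omega = d - q - p\).
\end{proof}

\section{The classification}\label{sec:class}
We now prove Theorem~\ref{thm:sing}. Since \(q + p \leq 2q\), Proposition~\ref{prop:blowup}
shows that each of the three conditions on \(d\) is necessary.

For sufficiency, let \(F\) be any exceptional divisor over \(X\). If \(I = 1\), then \(A(F)\) is
the log discrepancy of an exceptional divisor over the smooth variety \(V\), so \(A(F) \geq 2\).
Assume that \(I \neq 1\). We shall check below that
\begin{equation}\label{eq:digits}
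  \sum_{a < q + p} \rho(a) > R.
\end{equation}
For \(d \geq q + p\), Corollary~\ref{cor:bound} then gives
\[
  A(F) > \sum_{q + p \leq a < d} \nu(x_{a}) \geq 0,
\]
so \(X\) is canonical. For \(d \geq q + p + 1\), the last sum contains
\(\nu(x_{d-1}) \geq r_{n-1} > 0\), which is an integer because \(x_{d-1}\) is \(G\)-invariant.
Then \(A(F) > 1\), so \(X\) is terminal. It remains to verify~\eqref{eq:digits} and to show that
\(A(F) \geq 0\) when \(d = q + p - 1\). In the latter case \(p \geq 3\), since \(d > q + 1\).

\subsection{The case \texorpdfstring{\(G = \Z/p^{2}\Z\)}{G = Z/p2Z}}
Here \(R = (p-1)(p r_{0} + r_{1})\), and~\eqref{eq:digits} holds because
\[
  \sum_{a < 2p} \rho(a) = p(p-1) r_{0} + p r_{1} = R + r_{1}.
\]

Let \(d = 2p - 1\). Removing the term \(\rho(2p-1) = (p-1) r_{0} + r_{1}\), we get
\(\sum_{a<d} \rho(a) = R - (p-1) r_{0}\). If \(r_{0} = 0\), then Corollary~\ref{cor:bound} gives
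\(A(F) \geq 0\). Otherwise \(I = G\), and we put \(y = x_{d-2}/x_{d-1}\) and \(s = -\nu(y)\). As
\(p \geq 3\), we have
\[
  \nu(x_{d-1}) = \nu(x_{d-2}) + s \geq \rho(d-2) + s = \rho(d-1) - r_{0} + s,
\]
and hence
\begin{equation}\label{eq:border}
  \sum_{a<d} \nu(x_{a}) \geq R + s - p r_{0}.
\end{equation}

The function \(y\) provides a second element of trace one. Let \(\theta_{1}\) be the element
given by Lemma~\ref{lem:trace} for the group \(\langle \tau \rangle\), and put
\(\theta' = - y^{p-1} \theta_{1}\). Since \(\sigma y = y + 1\) and \(\tau y = y\), we have
\[
  \Tr_{G} \theta' = - \sum_{c \in \mathbb{F}_{p}} (y + c)^{p-1} = 1, \qquad
  \nu(\theta') = -(p-1)(s + r_{1}).
\]
Substituting~\eqref{eq:border} into Corollary~\ref{cor:bound}, and into
Proposition~\ref{prop:bound} for \(\theta'\), we obtain respectively
\[
  A(F) \geq s - p r_{0} \qquad \text{and} \qquad A(F) \geq (p-2)(p r_{0} - s).
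\]
One of the right-hand sides is nonnegative. This proves Theorem~\ref{thm:sing} for \(n = 2\).
\qed

\subsection{The case \texorpdfstring{\(n \geq 3\)}{n > 2}}
For \(i \leq n - 2\), the digit \(a_{i}\) has mean \((p-1)/2\) on the range \(0 \leq a < q\).
The next \(p - 1\) integers have \(a_{n-1} = 1\). Therefore
\[
  \sum_{a < q + p - 1} \rho(a) - R
  \geq q(p-1) \sum_{i=0}^{n-2} \Bigl( \frac{1}{2} - \frac{1}{p^{i}} \Bigr) r_{i}
  \geq \frac{q(p-1)(p-3)}{2}\, r_{0},
\]
where we dropped the terms with \(i \geq 2\) and used \(r_{1} \geq p r_{0}\). For \(p \geq 3\),
the right-hand side is nonnegative, which settles \(d = q + p - 1\) by
Corollary~\ref{cor:bound}. For \(p = 2\), it equals \(- q r_{0}/2\), which is at least
\(- r_{n-1}/2\). In both cases, adding \(\rho(q + p - 1) \geq r_{n-1} > 0\)
gives~\eqref{eq:digits}. This completes the proof of Theorem~\ref{thm:sing}. \qed

\end{document}
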